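\documentclass[12pt]{amsart}
\usepackage{amsfonts, amssymb, amsmath}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{F_2}
\newcommand{\SL}{\mathrm{SL}(2,\C)}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ini}{\operatorname{in}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{fact}[thm]{Fact}

\title[Jacobians of Trace Maps]{Jacobians of Trace Maps and Measure Preserving Pairs of Words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An endomorphism $\sigma$ of the free group $\F$ acts on the $\SL$-character variety $\C^3$ by a polynomial map, its trace map. We prove that the Jacobian determinant of this map is a non-zero constant only when $\sigma$ is an automorphism. So the Jacobian conjecture, although false in dimension three, is true for trace maps. It follows that two words in two letters are jointly Haar distributed on $\mathrm{SU}(2)$, or on any one non-abelian compact connected Lie group, if and only if they form a basis of $\F$.
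\end{abstract}

\maketitle

\section{Introduction}

In this paper we show that the automorphisms of the free group $\F=\langle a,b\rangle$ can be recognized from a single Jacobian determinant. An endomorphism $\sigma$ of $\F$ acts on the ring of invariants
$$\C[\SL\times\SL]^{\SL}=\C[x,y,z],$$
and so defines a polynomial map $\Phi_\sigma:\C^3\to\C^3$ with integer coefficients, called its trace map. If $\sigma$ is invertible, the Jacobian determinant of $\Phi_\sigma$ is $\pm1$. We prove the converse.

Trace maps were studied systematically by Peyri\`ere \cite{P} and by Peyri\`ere, Wen and Wen \cite{PWW}, in connection with substitution sequences. They attach to $\sigma$ a polynomial $Q$, which records its effect on the trace of the commutator, and show that $\sigma$ is invertible exactly when $Q=1$. In \cite{PWW} it is also shown that, on the surface of reducible characters, the Jacobian determinant equals $Q$ times the determinant of the abelianization of $\sigma$. More recently, Cantat \cite{C} answered the rank two case of a question of Gelander and Souto: restriction to a proper subgroup of $\F$ is never a bijection of character varieties. In particular, $\sigma$ is invertible whenever $\Phi_\sigma$ is bijective.

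Our converse would thus have followed from the Jacobian conjecture in dimension three. However, that conjecture was disproved by Alp\"oge \cite{A} (see also \cite{Ga}), so a proof has to use the special nature of trace maps.

A second motivation comes from probability. Puder and Parzanchevski \cite{PP} proved that a tuple of words is uniformly distributed on every finite group if and only if it is part of a basis. They asked whether one compact Lie group, such as $\mathrm{SU}(2)$, can serve as a test in place of all finite groups.

Our results are as follows. Theorem \ref{formula} computes an initial form of the Jacobian determinant in terms of $Q$, for every $\sigma$ with non-singular abelianization. Theorem \ref{main}, the main result, states that $\sigma$ is an automorphism if and only if the Jacobian determinant of $\Phi_\sigma$ is a non-zero constant. Theorem \ref{etale} transfers this to the word map $G\times G\to G\times G$ of a complex linear algebraic group with non-solvable identity component: this map has a critical point unless $\sigma$ is an automorphism. It may be compared with Birman's inverse function theorem \cite{Bi}, which requires the matrix of Fox derivatives to be invertible over the whole group ring. Finally, Theorem \ref{haar} answers the question of Puder and Parzanchevski affirmatively for pairs of words in $\F$, and for every compact Lie group with non-abelian identity component. We do not settle that question for a single word, or in higher rank.

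The proof takes place at infinity, near the reducible characters. As long as the trace of the commutator of $\sigma(a)$ and $\sigma(b)$ remains bounded, Nielsen moves perform the Euclidean algorithm on the growth rates of their traces. The algorithm can never terminate, and this prevents the growth rates from varying. The use of valuations on character varieties goes back to Culler, Morgan and Shalen (see \cite{MS}), and the descent is a valuative form of the one for Markoff triples (see \cite{Bo}).

\section{$\SL$ Invariants}

\subsection{The Character Variety and Trace Maps}

Define $\pi:\SL\times\SL\to\C^3$ by $\pi(A,B)=(\tr A,\tr B,\tr AB)$. By the theorem of Vogt and Fricke (see \cite{Go}), $\pi$ is surjective, and for each $w\in\F$ there is a unique $P_w\in\Z[x,y,z]$ with $\tr w(A,B)=P_w(\pi(A,B))$. Write $[g,h]=ghg^{-1}h^{-1}$ and
$$\Delta=x^2+y^2+z^2-xyz-4.$$
For all $g,h\in\F$, the Cayley--Hamilton theorem gives the classical identities
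\begin{align}
P_{[g,h]}-2&=\Delta(P_g,P_h,P_{gh}),\label{comm}\\
P_{gh}+P_{gh^{-1}}&=P_gP_h,\label{sum}\\
P_{gh}P_{gh^{-1}}&=P_g^2+P_h^2-2-P_{[g,h]}.\label{prod}
\end{align}
The last one follows from the first two. The surface $\Delta=0$ is the Cayley cubic.

We need two more classical facts, for which we again refer to \cite{Go}.

\begin{fact}\label{fricke}
A pair in $\SL$ whose commutator has trace $2$ has a common eigenvector. A pair in $\mathrm{SL}(2,\R)$ whose commutator has trace $-2$ freely generates a discrete subgroup of $\mathrm{PSL}(2,\R)$, and the quotient of the hyperbolic plane is a once-punctured torus of area $2\pi$.
\end{fact}

An example of the second kind, with traces $(3,3,3)$, is
\begin{equation}\label{modular}
A_0=\begin{pmatrix}1&1\\1&2\end{pmatrix},\qquad B_0=\begin{pmatrix}1&-1\\-1&2\end{pmatrix}.
\end{equation}

Now let $\sigma$ be an endomorphism of $\F$. Its {\it trace map} is
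$$\Phi_\sigma=(X,Y,Z)=(P_{\sigma(a)},P_{\sigma(b)},P_{\sigma(ab)}),$$
and we set
$$J=\det\frac{\partial(X,Y,Z)}{\partial(x,y,z)},\qquad \Gamma=\Delta(X,Y,Z)=P_{[\sigma(a),\sigma(b)]}-2.$$
The {\it exponent vector} of a word is its image in the abelianization $\Z^2$. Let $(i_1,j_1)$ and $(i_2,j_2)$ be the exponent vectors of $\sigma(a)$ and $\sigma(b)$, and let $d=i_1j_2-i_2j_1$.

\subsection{Coordinates Near the Cayley Cubic}

Let $L=\C[s^{\pm1},t^{\pm1},u]$, and consider the unimodular matrices
\begin{equation}\label{pair}
A=\begin{pmatrix}s&0\\0&s^{-1}\end{pmatrix},\qquad B=\begin{pmatrix}t&1\\u&(1+u)t^{-1}\end{pmatrix}
\end{equation}
over $L$. Their traces define a homomorphism $\C[x,y,z]\to L$, given by
$$x=s+\frac1s,\qquad y=t+\frac{1+u}{t},\qquad z=st+\frac{1+u}{st}.$$
For $f_1,f_2,f_3\in L$, let $\{f_1,f_2,f_3\}$ be the determinant of the matrix whose $n$-th row is
$$\left(s\,\partial_sf_n,\ t\,\partial_tf_n,\ u\,\partial_uf_n\right).$$
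A direct calculation gives
\begin{equation}\label{xyz}
\{x,y,z\}=\Delta=-(s-s^{-1})^2u.
\end{equation}
Since this is not zero, the homomorphism is injective. From here on we regard $\C[x,y,z]$ as a subring of $L$.

For $f\in L$, let $f^\circ\in\C[s^{\pm1},t^{\pm1}]$ be the result of setting $u=0$. Both matrices \eqref{pair} are then upper triangular. So if $w$ has exponent vector $(i,j)$,
\begin{equation}\label{abelian}
P_w^\circ=s^it^j+s^{-i}t^{-j}.
\end{equation}

\begin{lem}\label{restrict}
Let $f\in\C[x,y,z]$. Then $f^\circ$ is invariant under $(s,t)\mapsto(s^{-1},t^{-1})$. If $f^\circ=0$, then $\Delta$ divides $f$ in $\C[x,y,z]$.
\end{lem}

\begin{proof}
The first statement holds for $x,y,z$, and hence for $f$. For the second, $\Delta$ is monic and quadratic in $z$, so we may write $f=\Delta f_1+r_0(x,y)+r_1(x,y)z$. Then
$$r_0^\circ+r_1^\circ\,(st+s^{-1}t^{-1})=0.$$
The substitution $t\mapsto t^{-1}$ fixes $r_0^\circ$ and $r_1^\circ$ but not $st+s^{-1}t^{-1}$. Hence $r_1^\circ=r_0^\circ=0$. As $s+s^{-1}$ and $t+t^{-1}$ are algebraically independent, $r_0=r_1=0$.
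\end{proof}

Put $W=2Z-XY$, which is $\partial\Delta/\partial z$ evaluated at $(X,Y,Z)$. The chain rule and equation \eqref{xyz} give
\begin{equation}\label{chain}
\{X,Y,\Gamma\}=W\{X,Y,Z\}=WJ\Delta,
\end{equation}
and expanding the square gives
\begin{equation}\label{wsquare}
W^2=(X^2-4)(Y^2-4)+4\Gamma.
\end{equation}

\subsection{The Polynomial $Q$}

By \eqref{abelian} we have $\Gamma^\circ=0$. So by Lemma \ref{restrict} there is $Q\in\C[x,y,z]$ with
$$\Gamma=\Delta Q.$$
This is the polynomial of \cite{P}. The next lemma is known (see \cite{PWW}); we include a short proof.

\begin{lem}\label{qlemma}
If $d\neq0$, then $Q\neq0$. If $Q$ is a non-zero constant, then $\sigma$ is an automorphism.
\end{lem}

\begin{proof}
Let $(A_1,B_1)$ be the value of $(\sigma(a),\sigma(b))$ at the pair \eqref{modular}. If $d\neq0$, then $\sigma(a)$ and $\sigma(b)$ are not powers of a common element, so they generate a non-abelian free group. By Fact \ref{fricke} the same is true of $A_1$ and $B_1$. These matrices therefore have no common eigenvector, and $\Gamma(3,3,3)\neq0$.

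Now suppose $Q$ is a non-zero constant. The point $(0,0,0)$ is the image under $\pi$ of a pair generating the quaternion group of order $8$, in which every commutator is $\pm I$. Thus $\Gamma(0,0,0)\in\{0,-4\}$, while $\Delta(0,0,0)=-4$. So $Q=1$, and the commutator of $A_1$ and $B_1$ has trace $-2$. By Fact \ref{fricke}, the subgroups $\langle A_1,B_1\rangle\subset\langle A_0,B_0\rangle$ of $\mathrm{PSL}(2,\R)$ have the same finite co-area, and so they coincide. Hence $\sigma$ is surjective. Since $\F$ is Hopfian (see \cite{MKS}), $\sigma$ is an automorphism.
\end{proof}

\section{Degrees of Traces}

\subsection{Initial Forms}

Fix an irrational real number $\theta$. For $\rho\in\R$, give the monomial $s^it^ju^k$ the weight $i+j\theta+k\rho$. For non-zero $f\in L$, let $\deg_\rho f$ be the largest weight of a monomial occurring in $f$. The {\it initial form} $\ini_\rho f$ is the sum of the terms of that weight. We set $\deg_\rho0=-\infty$. Degrees add and initial forms multiply under products. The degree of a sum is at most the larger of the two degrees, with equality when they differ.

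We will use three further properties.
\begin{enumerate}
\item[(D1)] For $f\neq0$, the function $\rho\mapsto\deg_\rho f$ is continuous and piecewise linear, with finitely many pieces. Its slopes are exponents of $u$ occurring in $f$, and so are non-negative integers.
\item[(D2)] The degree of $f^\circ$ does not depend on $\rho$, and we denote it by $\deg f^\circ$. We have $\deg_\rho f\geq\deg f^\circ$. If $f^\circ\neq0$, equality holds for all sufficiently negative $\rho$.
\item[(D3)] If $\{\ini_\rho f_1,\ini_\rho f_2,\ini_\rho f_3\}$ is not zero, then it is the initial form of $\{f_1,f_2,f_3\}$.
\end{enumerate}
The first two are immediate. The third holds because the bracket is trilinear, and the bracket of three monomials is a scalar multiple of their product.

In particular, if $w$ has exponent vector $(i,j)\neq(0,0)$, then \eqref{abelian} and (D2) show that for every $\rho$,
\begin{equation}\label{positive}
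\deg_\rho P_w\geq|i+j\theta|>0.
\end{equation}

\subsection{The Euclidean Algorithm}

\begin{lem}\label{euclid}
Let $g,h\in\F$ have linearly independent exponent vectors, and let $\rho\in\R$ satisfy $\deg_\rho(P_{[g,h]}-2)\leq0$. Then $\deg_\rho P_g/\deg_\rho P_h$ is irrational.
\end{lem}

\begin{proof}
Keep $\rho$ fixed, and call a pair $(g,h)$ {\it admissible} if it satisfies the hypotheses. We have $[gh^{\pm1},h]=[g,h]$ and $P_{[h,g]}=P_{[g,h]}$. So if $(g,h)$ is admissible, then so are $(h,g)$, $(gh,h)$ and $(gh^{-1},h)$. By \eqref{positive}, the trace of either member of an admissible pair has positive degree.

Let $\alpha=\deg_\rho P_g$ and $\beta=\deg_\rho P_h$. After exchanging $g$ and $h$ if necessary, $\alpha\geq\beta$. Let $\gamma\geq\gamma'$ be the degrees of $P_{gh}$ and $P_{gh^{-1}}$, in the appropriate order. Equations \eqref{sum} and \eqref{prod} give
$$\gamma\geq\alpha+\beta\qquad\text{and}\qquad\gamma+\gamma'\leq2\alpha.$$
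Hence $0<\gamma'\leq\alpha-\beta$. This shows that the two degrees of an admissible pair are never equal.

Since $\alpha>\beta$, the term $P_g^2$ has strictly the largest degree on the right side of \eqref{prod}, and so $\gamma+\gamma'=2\alpha$. Since $\gamma'<\gamma$, equation \eqref{sum} gives $\gamma=\alpha+\beta$. Therefore $\gamma'=\alpha-\beta$, and one of the admissible pairs $(gh^{\pm1},h)$ has degrees $(\alpha-\beta,\beta)$.

If $\alpha/\beta$ were rational, then repeatedly subtracting the smaller degree from the larger would lead, in finitely many steps, to an admissible pair with equal degrees. We have seen that there is no such pair.
\end{proof}

Suppose $d\neq0$. Then $\Gamma\neq0$ by Lemma \ref{qlemma}, and $u$ divides $\Gamma$. So every slope of $\rho\mapsto\deg_\rho\Gamma$ is at least $1$, and there is a unique real number $\rho_0$ with
$$\deg_{\rho_0}\Gamma=0.$$

\begin{lem}\label{constant}
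If $d\neq0$, then for all $\rho\leq\rho_0$,
$$\deg_\rho X=|i_1+j_1\theta|\qquad\text{and}\qquad\deg_\rho Y=|i_2+j_2\theta|.$$
\end{lem}

\begin{proof}
On the interval $(-\infty,\rho_0]$ the ratio $\deg_\rho X/\deg_\rho Y$ is continuous, and by Lemma \ref{euclid} it takes only irrational values. So it is an irrational constant $\kappa$. On any subinterval where both degrees are linear, their slopes $n_1$ and $n_2$ are integers with $n_1=\kappa n_2$. Hence $n_1=n_2=0$, and both degrees are constant on $(-\infty,\rho_0]$. Their values for very negative $\rho$ are given by (D2) and \eqref{abelian}.
\end{proof}

\section{Structure of the Jacobian}

\subsection{The Initial Form of $J$}

Lemma \ref{constant} lets us pass to initial forms in equation \eqref{chain} without any cancellation.

\begin{thm}\label{formula}
Suppose $d\neq0$. Then $J\neq0$, and
$$\ini_{\rho_0}J=d\cdot\partial_u\left(u\,\ini_{\rho_0}Q\right).$$
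\end{thm}

\begin{proof}
Throughout the proof, weights are taken at $\rho_0$ and we write $\overline f=\ini_{\rho_0}f$.

Some monomial of $\Gamma$ has weight zero and contains a positive power of $u$. Therefore $\rho_0=\lambda+\mu\theta$ with $\lambda,\mu\in\Q$. Define derivations
$$D_1=s\,\partial_s+\lambda u\,\partial_u,\qquad D_2=t\,\partial_t+\mu u\,\partial_u.$$
The monomial $s^it^ju^k$ has weight $(i+\lambda k)+(j+\mu k)\theta$, and $D_1$ and $D_2$ multiply it by $i+\lambda k$ and $j+\mu k$. Since $\theta$ is irrational, these two rational numbers are determined by the weight. So if $f$ is homogeneous of weight $p+q\theta$ with $p,q\in\Q$, then
$$D_1f=pf\qquad\text{and}\qquad D_2f=qf.$$

For $n=1,2$ let $\epsilon_n$ be the sign of $i_n+j_n\theta$. By Lemma \ref{constant}, the forms $\overline X$ and $\overline Y$ have weights $\epsilon_1(i_1+j_1\theta)$ and $\epsilon_2(i_2+j_2\theta)$. The form $\overline\Gamma$ has weight $0$. By column operations, the bracket may be computed with $D_1,D_2,u\,\partial_u$ in place of $s\,\partial_s,t\,\partial_t,u\,\partial_u$. Thus
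\begin{align*}
\{\overline X,\overline Y,\overline\Gamma\}
&=\det\begin{pmatrix}
\epsilon_1i_1\overline X&\epsilon_1j_1\overline X&u\,\partial_u\overline X\\
\epsilon_2i_2\overline Y&\epsilon_2j_2\overline Y&u\,\partial_u\overline Y\\
0&0&u\,\partial_u\overline\Gamma
\end{pmatrix}\\
&=\epsilon_1\epsilon_2\,d\,\overline X\,\overline Y\,u\,\partial_u\overline\Gamma.
\end{align*}
This is not zero, because $d\neq0$ and $\overline\Gamma$ is a non-zero multiple of $u$. By (D3) and \eqref{chain}, we conclude that $J\neq0$ and
\begin{equation}\label{initialchain}
\overline W\,\overline J\,\overline\Delta=\epsilon_1\epsilon_2\,d\,\overline X\,\overline Y\,u\,\partial_u\overline\Gamma.
\end{equation}

Next we determine $\overline W$. Since $X$ and $Y$ have positive degree and $\Gamma$ has degree zero, equation \eqref{wsquare} gives $\overline W=\pm\overline X\,\overline Y$. To find the sign, let $m_n=s^{i_n}t^{j_n}$. By Lemma \ref{constant} and \eqref{abelian}, the part of $\overline X\,\overline Y$ not involving $u$ is $m_1^{\epsilon_1}m_2^{\epsilon_2}$. On the other hand, \eqref{abelian} gives
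$$W^\circ=(m_1-m_1^{-1})(m_2-m_2^{-1}),$$
where that monomial has coefficient $\epsilon_1\epsilon_2$. Hence $\overline W=\epsilon_1\epsilon_2\overline X\,\overline Y$, and \eqref{initialchain} becomes
$$\overline J\,\overline\Delta=d\,u\,\partial_u\overline\Gamma.$$
By \eqref{xyz} we have $\overline\Delta=-s^2u$, and so $\overline\Gamma=-s^2u\overline Q$. Dividing by $-s^2u$ finishes the proof.
\end{proof}

\subsection{Trace Maps with Constant Jacobian}

To apply Theorem \ref{formula} we need to know that $d\neq0$, and we need a way to recover $Q$ from its initial form. The next two lemmas provide these.

\begin{lem}\label{odd}
If $d$ is even, then $J(0,0,0)=0$.
\end{lem}

\begin{proof}
If $d$ is even, there is a non-trivial homomorphism $e:\F\to\{\pm1\}$ which is trivial on $\sigma(\F)$. Replacing a pair $(A,B)$ by $(e(a)A,e(b)B)$ does not change the values of $\sigma(a)$ and $\sigma(b)$. So $\Phi_\sigma\circ T=\Phi_\sigma$, where
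$$T(x,y,z)=(e(a)x,\,e(b)y,\,e(ab)z).$$
Hence the derivative of $\Phi_\sigma$ at the origin vanishes on the $(-1)$-eigenspace of $T$, which is not zero.
\end{proof}

\begin{lem}\label{nonnegative}
If $\deg_\rho\Delta=0$, then $\deg_\rho f\geq0$ for every non-zero $f\in\C[x,y,z]$.
\end{lem}

\begin{proof}
Write $f=\Delta^nf_1$, where $f_1\in\C[x,y,z]$ is not divisible by $\Delta$. By Lemma \ref{restrict}, $f_1^\circ$ is not zero, and it contains the inverse of each of its monomials. So it has a monomial of non-negative weight, and
$$\deg_\rho f=\deg_\rho f_1\geq\deg f_1^\circ\geq0.$$
\end{proof}

\begin{thm}\label{main}
For an endomorphism $\sigma$ of $\F$, the following are equivalent:
\begin{enumerate}
\item $\sigma$ is an automorphism;
\item $\Phi_\sigma$ is a polynomial automorphism of $\C^3$;
\item the Jacobian determinant $J$ of $\Phi_\sigma$ is a non-zero constant.
\end{enumerate}
\end{thm}

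\begin{proof}
If $\sigma$ is invertible then $\Phi_{\sigma^{-1}}$ is inverse to $\Phi_\sigma$, so (1) implies (2). By the chain rule, (2) implies (3).

Assume (3). By Lemma \ref{odd}, $d\neq0$. Let $c=J/d$, a non-zero constant. Theorem \ref{formula} gives
$$\partial_u\left(u\,\ini_{\rho_0}Q\right)=c.$$
The operator $f\mapsto\partial_u(uf)$ multiplies $s^it^ju^k$ by $k+1$. It is therefore injective on $L$ and fixes the constants, so $\ini_{\rho_0}Q=c$. In other words,
$$\deg_{\rho_0}Q=0\qquad\text{and}\qquad\deg_{\rho_0}(Q-c)<0.$$
From the first equation and $\Gamma=\Delta Q$ we get $\deg_{\rho_0}\Delta=0$. Lemma \ref{nonnegative} then forces $Q-c=0$. By Lemma \ref{qlemma}, $\sigma$ is an automorphism.
\end{proof}

As an illustration, take $\sigma(a)=a$ and $\sigma(b)=bab^{-1}ab$, for which $d=1$. Evaluating at the pair \eqref{pair} gives
$$BAB^{-1}AB=\begin{pmatrix}t(s^2-\Delta)&x^2-3-\Delta\\u(x^2-3-\Delta)&(1+u)t^{-1}(s^{-2}-\Delta)\end{pmatrix}.$$
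So $Q=(x^2-3-\Delta)^2$, and after a diagonal conjugation $\sigma$ acts on the coordinates by $(s,t,u)\mapsto(s,\,t(s^2-\Delta),\,uQ)$. Consequently
$$J=\partial_u(uQ)=(x^2-3-\Delta)(x^2-3-3\Delta).$$
In this example the formula of Theorem \ref{formula} holds even before taking initial forms.

\section{Word Maps}

For any group $G$, evaluating the words $\sigma(a)$ and $\sigma(b)$ defines the {\it word map}
$$\sigma_G:G\times G\longrightarrow G\times G.$$
It commutes with simultaneous conjugation and with group homomorphisms. For $G=\SL$ it satisfies $\pi\circ\sigma_G=\Phi_\sigma\circ\pi$.

\subsection{Algebraic Groups}

\begin{lem}\label{submersion}
If $A,B\in\SL$ do not commute, then $\pi$ is a submersion at $(A,B)$.
\end{lem}

\begin{proof}
Write $M'$ for the traceless part of a matrix $M$. Suppose that $\pi^*(c_1\,dx+c_2\,dy+c_3\,dz)$ vanishes at $(A,B)$. Evaluating it on the tangent vectors $(\xi A,0)$ and $(0,B\xi)$, for all traceless $\xi$, gives
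$$c_1A'+c_3(AB)'=0\qquad\text{and}\qquad c_2B'+c_3(AB)'=0.$$
If $c_3\neq0$, then $A$ commutes with $AB$, and hence with $B$. So $c_3=0$. Neither $A$ nor $B$ is scalar, so $c_1=c_2=0$ as well.
\end{proof}

\begin{thm}\label{etale}
Let $G$ be a complex linear algebraic group whose identity component is not solvable. Then $\sigma_G$ has no critical point if and only if $\sigma$ is an automorphism.
\end{thm}

\begin{proof}
If $\sigma$ is invertible, then so is $\sigma_G$. Conversely, suppose that the differential of $\sigma_G$ is everywhere injective. The Lie algebra of $G$ contains a copy of $\mathfrak{sl}(2,\C)$, so there is a homomorphism $\SL\to G$ with injective differential. It intertwines the two word maps. Hence the word map of $\SL$ also has everywhere injective differential, and we may assume $G=\SL$.

Let $(A,B)$ be a non-commuting pair. We claim that $\sigma_G(A,B)$ is also non-commuting. If not, some non-zero traceless matrix $\xi$ commutes with both of its members. By equivariance, the tangent vector $(\xi A-A\xi,\,\xi B-B\xi)$ lies in the kernel of the differential, and so it is zero. But the centralizer of a non-scalar $2\times2$ matrix is commutative, so $A$ and $B$ commute. This contradiction proves the claim.

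By Lemma \ref{submersion}, the map $\Phi_\sigma\circ\pi=\pi\circ\sigma_G$ is then a submersion at $(A,B)$. So $J$ does not vanish at $\pi(A,B)$.

Every point $(x,y,z)$ with $x\neq\pm2$ comes from a non-commuting pair. Indeed, write $x=s+s^{-1}$, solve $p+q=y$ and $sp+s^{-1}q=z$, and take
$$\begin{pmatrix}s&0\\0&s^{-1}\end{pmatrix},\qquad\begin{pmatrix}p&1\\pq-1&q\end{pmatrix}.$$
By symmetry the same is true when $y\neq\pm2$. Thus the zeros of $J$ lie on four lines in $\C^3$. The zero set of a non-constant polynomial is a surface, so $J$ is a non-zero constant and Theorem \ref{main} applies.
\end{proof}

\subsection{Compact Groups}

For a compact group $K$, we say that $\sigma_K$ is {\it measure preserving} if it pushes the Haar probability measure of $K\times K$ forward to itself. Equivalently, the words $\sigma(a)$ and $\sigma(b)$, evaluated at two independent Haar distributed elements, are again independent and Haar distributed.

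\begin{thm}\label{haar}
Let $K$ be a compact Lie group whose identity component is not abelian, for instance $\mathrm{SU}(2)$ or $\mathrm{SO}(3)$. Then $\sigma_K$ is measure preserving if and only if $\sigma(a),\sigma(b)$ is a basis of $\F$.
\end{thm}

\begin{proof}
The elementary Nielsen moves generate $\mathrm{Aut}(\F)$ (see \cite{MKS}), and each of them preserves Haar measure. This gives one direction.

Conversely, suppose $\sigma_K$ is measure preserving. This property passes to quotients of $K$ by closed normal subgroups. In particular, if $K_0$ is the identity component, then the word map of the finite group $K/K_0$ is a bijection. So the preimage of $K_0\times K_0$ under $\sigma_K$ is $K_0\times K_0$, and $\sigma_{K_0}$ is measure preserving. Dividing $K_0$ by its center, we may assume that $K$ is connected, semisimple and non-trivial.

Let $j$ be the determinant of the differential of $\sigma_K$ in a left invariant frame. For every open $U\subset K\times K$,
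$$\mathrm{vol}(U)\leq\mathrm{vol}\left(\sigma_K^{-1}(\sigma_K(U))\right)=\mathrm{vol}\left(\sigma_K(U)\right)\leq\int_U|j|.$$
Hence $|j|\geq1$ everywhere. So $\sigma_K$ is a local diffeomorphism of a compact connected manifold, and therefore a covering. A covering is injective on fundamental groups. The fundamental group of $K\times K$ is finite, so this injection is onto and the covering has one sheet. It follows that $\int_{K\times K}|j|=1$, so that $j$ is constantly $1$ or constantly $-1$.

Let $G$ be the complexification of $K$. The determinant of the differential of $\sigma_G$ in a left invariant frame is a regular function on $G\times G$ which restricts to $j$. Since $K\times K$ is Zariski dense, this function is also the constant $\pm1$. By Theorem \ref{etale}, $\sigma$ is an automorphism.
\end{proof}

\begin{rem}
The hypotheses on $G$ and $K$ cannot be weakened. A group excluded by them is virtually solvable, so its laws in two variables form a non-trivial normal subgroup of $\F$. Choose a law $w\neq1$ in the second derived subgroup of $\F$. The pair $(aw,b)$ induces the identity map, but it is not a basis. For an automorphism of $\F$ acting trivially on $\Z^2$ is inner, by a theorem of Nielsen $($see \cite{MKS}$)$. So a basis $(aw,b)$ would have $w=a^{-1}b^kab^{-k}$ for some $k$. Mapping to the integral Heisenberg group gives $k=0$, and hence $w=1$.
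\end{rem}

Our argument uses rank two in an essential way, since the reducible characters then form a hypersurface and there is only one transverse coordinate $u$. We do not know whether Theorems \ref{etale} and \ref{haar} hold for free groups of rank three or more.

\begin{thebibliography}{100}

\bibitem{A} Alp\"oge, L., {\it A counterexample to the Jacobian conjecture in dimension three}, public announcement, July 19, 2026

\bibitem{Bi} Birman, J., {\it An inverse function theorem for free groups}, Proc. Amer. Math. Soc. $\mathbf{41}$ (1973), 634--638

\bibitem{Bo} Bowditch, B., {\it Markoff triples and quasifuchsian groups}, Proc. London Math. Soc. (3) $\mathbf{77}$ (1998), 697--736

\bibitem{C} Cantat, S., {\it Endomorphisms and bijections of the character variety $\chi(\mathbf{F}_2,\mathrm{SL}_2(\mathbf{C}))$}, Ann. Fac. Sci. Toulouse Math. (6) $\mathbf{29}$ (2020), no. 4, 897--906

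\bibitem{Ga} Gao, S., {\it Counterexamples to the Jacobian conjecture in dimensions greater than two}, arXiv:2608.00222 (2026)

\bibitem{Go} Goldman, W., {\it Trace coordinates on Fricke spaces of some simple hyperbolic surfaces}, in ``Handbook of Teichm\"uller Theory, Vol. II,'' European Mathematical Society, Z\"urich, 2009, 611--684

\bibitem{MKS} Magnus, W., Karrass, A., and Solitar, D., ``Combinatorial Group Theory,'' Interscience Publishers, 1966

\bibitem{MS} Morgan, J., and Shalen, P., {\it Valuations, trees, and degenerations of hyperbolic structures, I}, Ann. of Math. (2) $\mathbf{120}$ (1984), 401--476

\bibitem{P} Peyri\`ere, J., {\it On the trace map for products of matrices associated with substitutive sequences}, J. Statist. Phys. $\mathbf{62}$ (1991), 411--414

\bibitem{PWW} Peyri\`ere, J., Wen, Z.-Y., and Wen, Z.-X., {\it Polyn\^omes associ\'es aux endomorphismes de groupes libres}, Enseign. Math. (2) $\mathbf{39}$ (1993), 153--175

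\bibitem{PP} Puder, D., and Parzanchevski, O., {\it Measure preserving words are primitive}, J. Amer. Math. Soc. $\mathbf{28}$ (2015), 63--97

\end{thebibliography}
\end{document}
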